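\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\VV}{\mathbb V}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\T}{\mathsf T}
\newcommand{\R}{\mathsf R}
\newcommand{\A}{\mathsf A}
\newcommand{\F}{\mathsf F}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{Gauss-Manin connection in disguise:\\ Moving branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F. Espreafico attached a moduli space of frames and a modular vector field to the mirror quintic with its two Deligne conics, and asked for a version in which the conics are replaced by a moving divisor. We carry out the construction for every Calabi-Yau manifold of dimension at least three and every subvariety whose divisorial part has simple normal crossings. The moduli space is smooth and quasi-affine, and it has commuting modular vector fields, one for each closed or open modulus. For threefolds and smooth divisors we determine exactly when all leaves of these fields are Zariski dense. For the moving divisor on the mirror quintic we give sixteen affine coordinates and both vector fields explicitly. We also obtain infinitely many explicit analogues of Espreafico's system, with algebraically independent solutions.
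\end{abstract}

\section{Introduction}

Mirror symmetry entered enumerative geometry with the paper \cite{CdlOGP}, where the numbers of rational curves on a quintic threefold were predicted from the periods of the mirror quintic family. Movasati \cite{Mov11,Mov15} later recast the period computation in the language of modular forms. He considered mirror quintics with a frame of de Rham cohomology, found a vector field on their moduli space that plays the role of the Ramanujan equations, and proved that the seven components of its distinguished solution are algebraically independent. This program is known as Gauss-Manin connection in disguise. It was extended to other Calabi-Yau families in \cite{AMSY,MN}, and to certain mixed Hodge structures in \cite{AKV,CMV}. See \cite{Mov22} for the general framework, including the expectation that such moduli spaces are quasi-affine.

Disks with boundary on the real quintic are counted by a relative period of the mirror quintic, whose boundary lies on the Deligne conics $C_\pm$ \cite{Wal07,PSW,MW}. In \cite[Theorems 1 and 2]{Esp22}, Espreafico built a nine-dimensional space $\sf T_{op}$ of frames of $H^3_{\rm dR}(X,C_+\cup C_-)$ and computed its modular vector field. The sequel \cite{Esp26} treats the anomaly equation on the same space. In that setting the brane has no moduli of its own. Section 5.2 of \cite{Esp22} proposes replacing it by the moving divisor of Jockers and Soroush \cite{JS}, and leaves this case open, together with a conjecture on the relevant coupling. For moving divisors, local flat coordinates and their integrability are known in physics as $N=1$ special geometry \cite{LMW,JS,AHJ}. Our aim is the global algebraic theory, in general and in this example.

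We work over $\mathbb C$. A Calabi-Yau $n$-fold is a smooth connected projective variety $X$ of dimension $n\ge3$ with $K_X$ trivial and $H^i(\mathcal O_X)=0$ for $0<i<n$.

\begin{definition}
A brane on $X$ is a closed subset $Y=V\cup C$, where $V=V_1\cup\dots\cup V_r$ is a simple normal crossing divisor and $C$ has codimension at least two. Either part may be empty. A complete family is a topologically locally trivial algebraic family of polarized pairs $(X,Y)$, with $X$ smooth and the $V_j$ forming a relative simple normal crossing divisor, such that the Kodaira-Spencer map
\[
T_sS\longrightarrow H^1(X,T_X(-\log V))
\]
is bijective at each point of the base $S$. The base is a smooth connected variety or, more generally, a smooth connected separated Deligne-Mumford stack of finite type.
\end{definition}

Pairs $(X,V)$ are unobstructed (see \cite{LRW}, which also discusses the earlier proofs by Katzarkov-Kontsevich-Pantev and Iacono). Hence every connected component of the moduli stack of polarized pairs $(X,V)$ is a complete family. A subvariety $C$ that deforms with $(X,V)$ is included by passing to a base \'etale over this stack.

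Put $\VV=H^n_{\rm dR}(X,Y)$, with its Hodge and weight filtrations $F$ and $W$. Fix a decomposition of $\Gr^W\VV$ into pure rational subvariations $U_j$, and on each of them a nonzero multiple $Q_j$ of a polarization. Let $E$ be one fixed fibre of $\VV$, graded by $E^p=\bigoplus_qI^{p,q}$, where $I^{p,q}$ is Deligne's splitting. We call $p$ the \emph{level}, and we fix a homogeneous basis $(\varepsilon_i)$ of $E$ with $\varepsilon_1$ spanning $E^n$.

\begin{definition}
A frame is an isomorphism $\alpha:E\to\VV_s$ that respects $F$, $W$, the $U_j$ and the $Q_j$. We identify it with the basis $\alpha_i=\alpha(\varepsilon_i)$. We denote by $\mathcal T$ a connected component of the stack of pairs $(s,\alpha)$, and by $\T$ its coarse moduli space.
\end{definition}

Our main example is the one proposed in \cite{Esp22}. Write the mirror quintic and its divisor as
\begin{equation}\label{pair}
X:\quad u_0+\dots+u_4=1,\quad u_0\cdots u_4=z,\qquad\qquad V:\quad u_4=y.
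\end{equation}
The parameters used in \cite{JS,Esp22} are given by $z=(5\psi)^{-5}$ and $y=\phi/(5\psi)$. Set
\[
x=1-y,\qquad \Delta_1=1-5^5z,\qquad \Delta_2=x^4-256z/y .
\]
The base is $S_{\rm mov}=\{(z,y): zy\ne0,\ \Delta_1\Delta_2\neq0\}$. A frame consists of classes $\alpha_i\in F^{4-i}$, $1\le i\le4$, and $\beta_i\in F^{3-i}\cap W_2$, $1\le i\le 3$, such that
\[
\langle\alpha_1,\alpha_4\rangle=\langle\alpha_2,\alpha_3\rangle=1,\qquad Q(\beta_2,\beta_2)=-Q(\beta_1,\beta_3)=1,
\]
and the other pairs have product zero. Here $\langle\,,\rangle$ and $Q$ are the intersection forms of $X$ and $V$, normalized in Section~\ref{GMsec}.

\begin{theorem}\label{moduli}
\emph{(i)} For every complete family, $\T$ is a smooth quasi-affine variety.

\emph{(ii)} The family \eqref{pair} is complete, and its moduli space is the following open subset of $\mathbb A^{16}$:
\[
\T_{\rm mov}=\Spec\mathbb C\Big[y,\mathbf p,\mathbf k,\mathbf e,\frac1{k_{22}},\frac1{z\Delta_1p_{11}p_{22}k_{11}}\Big],\qquad z=\frac{y\,(x^4-k_{22}^{-2})}{256}.
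\]
The coordinates $\mathbf p=(p_{11},p_{21},p_{31},p_{41},p_{22},p_{32})$, $\mathbf k=(k_{11},k_{21},k_{22})$ and $\mathbf e=(e_{ij})_{1\le j<i\le4}$ are defined in \eqref{coords}.
\end{theorem}

\begin{theorem}\label{fields}
\emph{(i)} Consider any complete family. For each frame vector $\alpha_a$ of level $n-1$ there is a unique regular vector field $\R_a$ on $\T$ such that $\nabla_{\R_a}\alpha_1=\alpha_a$ and $\nabla_{\R_a}$ sends each frame vector of level $p$ to a combination of those of level $p-1$. There are $\dim S$ such fields. They commute and are everywhere linearly independent.

\emph{(ii)} On $\T_{\rm mov}$ the two fields, which we call $\R_1$ and $\R_2$, are given by \eqref{lift1}--\eqref{R12}. They act on the frame by
\[
\begin{array}{c|ccccccc}
&\alpha_1&\alpha_2&\alpha_3&\alpha_4&\beta_1&\beta_2&\beta_3\\\hline
\nabla_{\R_1}&\alpha_2&\mathsf Y\alpha_3+\F_{11}\beta_2&-\alpha_4+\mathsf B_1\beta_3&0&\F_{12}\beta_2&\F_{12}\beta_3&0\\
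\nabla_{\R_2}&\beta_1&\F_{12}\beta_2&\mathsf B_2\beta_3&0&\F_{22}\beta_2&\F_{22}\beta_3&0
\end{array}
\]
With $\ell=k_{22}/k_{11}$, $\mu=(5y-1)/4$ and $\nu=x/4-\mu e_{21}/k_{11}$, the couplings are
\begin{gather*}
\mathsf Y=\frac{5p_{11}}{\Delta_1p_{22}^3},\qquad
\F_{11}=\frac{p_{11}}{p_{22}^2}\Big(e_{32}-\big(\tfrac x4+\nu\big)\ell e_{21}\Big),\qquad
\F_{12}=\frac{p_{11}\nu\ell}{p_{22}},\qquad
\F_{22}=\frac{p_{11}\mu\ell}{k_{11}},\\
\mathsf B_1=\frac{\Delta_1p_{11}}5\Big(e_{43}-\nu\ell e_{32}-\frac{x^2\ell^2}{16}e_{21}\Big),\qquad
\mathsf B_2=\frac{\F_{12}^2-\F_{11}\F_{22}}{\mathsf Y}.
\end{gather*}
\end{theorem}

For $Y=C_+\cup C_-$ on the mirror quintic, $\sf T_{op}$ is a finite cover of $\T$, and Theorem~\ref{fields}(i) gives the vector field of \cite{Esp22}. The theorem fails if $V$ is allowed to have a node (Remark~\ref{node}).

The analogues of quasi-modular forms are the restrictions of regular functions on $\T$ to a leaf of the fields $\R_a$. They satisfy no further algebraic relation precisely when the leaf is Zariski dense. Let $n=3$ and let $V$ be smooth. Then $\VV$ is an extension of a pure variation $H$ of weight $3$ by a pure variation $K$ of weight $2$. We take the $U_j$ to be $H$ and the summands of a decomposition $K=\bigoplus K_j$. Let $\omega$ denote a holomorphic volume form on $X$.

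\begin{theorem}\label{dense}
For a complete family with $n=3$ and $V$ smooth, every leaf is Zariski dense in $\T$ if and only if the following three conditions hold.
\begin{enumerate}
\item[(a)] The monodromy of $H$ is Zariski dense in ${\rm Sp}(H)$.
\item[(b)] The Zariski closure of the monodromy of $K$ contains $\prod{\rm SO}(K_j)$.
\item[(c)] No nonzero $\delta\in H_3(X,Y;\mathbb Q)$ has $\int_\delta\omega$ identically zero.
\end{enumerate}
\end{theorem}

It follows that the sixteen coordinates of $\T_{\rm mov}$ are algebraically independent along every leaf. The theorem also applies to all smooth very ample divisors as soon as (a) holds (Corollary~\ref{cor}). For abelian varieties, density of all leaves is due to Fonseca \cite{Fon}.

Finally, we can fix the divisor at special positions and return to curves.

\begin{theorem}\label{CM}
Let $w\ne0,\frac1{256}$ be one of the infinitely many numbers for which the mirror quartic $u_0+\dots+u_3=1$, $u_0\cdots u_3=w$ has Picard number $20$. Over the curve $z=wy(1-y)^4$, the mirror quintic contains two homologous curves whose Picard-Fuchs equation has the inhomogeneous term
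\begin{equation}\label{fw}
f_w=\frac{5y(1-y)}{(1-5y)^5}\Big(a_w(1+8y-5y^2)-b_w(1-5y)^2\Big),
\end{equation}
with constants $a_w\ne0$ and $b_w$ given in \eqref{ab}. Their modular vector field is Movasati's field in the seven variables $z,\mathbf p$, extended by
\begin{equation}\label{s78}
\dot s_7=-s_8,\qquad \dot s_8=\frac{p_{11}^2}{5p_{22}}f_w .
\end{equation}
Take the Deligne conics and, for any finite set of values $w$, four of the five branches $y(z)$. Along every solution of the combined system, $z$, $\mathbf p$ and all the functions $s_7,s_8$ are algebraically independent over $\mathbb C$.
\end{theorem}

In particular, the nine functions of \cite{Esp22} are algebraically independent. All our results concern the B-model; we do not prove an enumerative interpretation of the new couplings.

Section~\ref{prelim} contains the Hodge theory and the connection of \eqref{pair}. Theorems~\ref{moduli} and~\ref{fields} are proved in Section~\ref{proofs}. In Section~\ref{periods} we describe the leaves by periods and prove Theorem~\ref{dense}. Section~\ref{further} proves Theorem~\ref{CM} and settles the question of \cite{Esp22} about the coupling.

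\section{Preliminaries}\label{prelim}

\subsection{Mixed Hodge Structure of a Brane}

The bundle $\VV$ underlies an admissible graded-polarizable variation of mixed Hodge structure. Its filtrations are algebraic, and its Gauss-Manin connection $\nabla$ is algebraic, has regular singularities and satisfies Griffiths transversality \cite[Chapter 14]{PS}.

\begin{proposition}\label{KS}
In a complete family, $F^n=H^0(K_X)=\mathbb C\omega$, and $\xi\mapsto\nabla_\xi\omega$ is an isomorphism $T_sS\to F^{n-1}/F^n$. Moreover,
\begin{equation}\label{grV}
\Gr_F^{n-1}\Gr^W_{n-1}\VV=\bigoplus_jH^0(K_{V_j}).
\end{equation}
\end{proposition}

\begin{proof}
In the exact sequence
\[
H^{n-1}_c(C\setminus V)\to H^n(X,Y)\to H^n(X,V)\to H^n_c(C\setminus V)
\]
the outer terms have $F^{n-1}=0$, because $\dim C\le n-2$. By strictness we may assume $C=\emptyset$. Then
\[
\Gr_F^p\VV=H^{n-p}\big(X,\Omega^p_X(\log V)(-V)\big),
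\]
and $\nabla$ induces on these pieces the cup product with the Kodaira-Spencer class. This is the Poincar\'e dual of the statement for $H^n(X\setminus V)$ in \cite[\S1.4]{Kat}. Now $\Omega_X^n(\log V)(-V)=K_X$, and contraction with $\omega$ is an isomorphism of sheaves $T_X(-\log V)\to\Omega^{n-1}_X(\log V)(-V)$. This proves the first two claims.

The space $\Gr^W_{n-1}\VV$ is the middle cohomology of
\[
H^{n-1}(X)\to\bigoplus_jH^{n-1}(V_j)\to\bigoplus_{i<j}H^{n-1}(V_i\cap V_j).
\]
The outer terms have no part of type $(n-1,0)$, which gives \eqref{grV}.
\end{proof}

\subsection{Frames and the Connection Matrix}

Let $\mathcal G\subset{\rm GL}(E)$ be the group preserving $W$, the $U_j$ and the $Q_j$. Its Lie algebra is a mixed Hodge substructure of ${\rm End}(E)$, so the level grades it: $\g=\bigoplus\g^p$. The stabilizer $\mathsf G\subset\mathcal G$ of $F$ has Lie algebra $\g^{\ge0}$.

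At each $s$ there is a \emph{split} frame, meaning one that respects the $I^{p,q}$. Indeed, Deligne's splitting identifies $\VV_s$ with $\bigoplus U_j$, and over $\mathbb C$ the bigraded space $U_j$ with its form is determined by its Hodge numbers. Hence the frames form a $\mathsf G$-torsor over $S$, inside the $\mathcal G$-torsor $\mathcal P$ of isomorphisms that need not respect $F$. In particular $\dim\T=\dim S+\dim\mathsf G$.

Define a $1$-form $\A$ on $\mathcal P$ by $\nabla_\xi\alpha=\alpha\circ\A(\xi)$. It has values in $\g$, because $W$, $U_j$ and $Q_j$ are flat. On $\mathcal T$ it has values in $\g^{\ge-1}$, by transversality.

\begin{proposition}\label{coframe}
At every point of $\mathcal T$, the map $\xi\mapsto\big(\A(\xi)^{\ge0},\ \A(\xi)^{(-1)}\varepsilon_1\big)$ is an isomorphism from the tangent space onto $\g^{\ge0}\oplus E^{n-1}$. Here superscripts denote graded components.
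\end{proposition}

\begin{proof}
Along the fibres of $\mathcal T\to S$, the form $\A$ is the Maurer-Cartan form of $\mathsf G$. So vertical vectors go isomorphically to $\g^{\ge0}\oplus0$. The induced map $T_sS\to E^{n-1}$ is the isomorphism of Proposition~\ref{KS}.
\end{proof}

\subsection{Mirror Quintic and its K3 Fibres}\label{K3}

Equations \eqref{pair} come from the Dwork pencil by setting $u_i=x_i^5/(5\psi x_0\cdots x_4)$. To compactify, triangulate the boundary of the simplex $\{m\in\mathbb R^5:\sum m_i=0,\ m_i\ge-1\}$ by the hyperplanes $m_i+\dots+m_j\in\mathbb Z$, and take the closure in the resulting smooth projective toric variety. Since $m_4=0$ is one of the hyperplanes, $u_4$ extends to a morphism $X\to\mathbb P^1$. Its fibre $V$ over $y\in\mathbb C^*$ is the mirror quartic
\[
u_0+\dots+u_3=x,\qquad u_0\cdots u_3=v,\qquad v:=z/y.
\]
This is a smooth K3 surface when $\Delta_2\ne0$, also for $x=0$, and the image of $H^2(X)$ in $H^2(V)$ has rank $19$. See \cite[\S2]{DHNT} for this fibration. We obtain
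\[
0\to K\to H^3(X,V)\to H\to0,
\]
where $H=H^3(X)$ has Hodge numbers $(1,1,1,1)$ and $K=H^2(V)/H^2(X)$ has Hodge numbers $(1,1,1)$.

Take
\[
\omega={\rm Res}\,\frac{d\log u_1\wedge\dots\wedge d\log u_4}{1-u_0-\dots-u_4},\qquad
\eta={\rm Res}\,\frac{d\log u_1\wedge d\log u_2\wedge d\log u_3}{x-u_0-\dots-u_3},
\]
so that $\omega=\pm\, d\log y\wedge\eta$. Rescaling $u_0,\dots,u_3$ shows that $\eta$ is homogeneous of degree $-1$ when $x$ and $v$ have degrees $1$ and $4$. So for $x\ne0$ the pair $(V,x\eta)$ depends only on $w=v/x^4$. The classical Picard-Fuchs operators of $\omega\in H$ and $x\eta\in K$ are
\begin{align*}
L_4&=\theta^4-5z(5\theta+1)(5\theta+2)(5\theta+3)(5\theta+4),&\theta&=z\partial_z,\\
L_3&=\vartheta^3-4w(4\vartheta+1)(4\vartheta+2)(4\vartheta+3),&\vartheta&=w\partial_w.
\end{align*}
The Zariski closures of their monodromy groups have identity components ${\rm Sp}_4$ and ${\rm SO}_3$ \cite{BH}. For fixed $z$, the map $y\mapsto w$ is nonconstant. Therefore
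\begin{equation}\label{noinv}
\text{a rational section of $K$ that is flat in the $y$-direction is zero.}
\end{equation}

\subsection{Relative Gauss-Manin Connection}\label{GMsec}

On $S_{\rm mov}$ we use the commuting fields $\theta=z\partial_z$ and $\partial=y\partial_y$, acting on sections through $\nabla$. Regard $\omega$ as a section of $F^3\VV$, and put
\[
\omega_i=\theta^{i-1}\omega,\qquad \kappa_1=\partial\omega,\qquad\kappa_{i+1}=\kappa_i'.
\]
The prime denotes $y^{-1}(\theta+\partial)$, which is $-\partial/\partial x$ at fixed $v$. Differential operators for the periods of $\VV$ were found in \cite{JS}. We need the connection in the following form.

\begin{proposition}\label{GM}
The $\kappa_i$ are sections of $K$, and
\begin{gather}
4\theta\kappa_i=x\kappa_{i+1}-i\kappa_i,\qquad 4\partial\kappa_i=(5y-1)\kappa_{i+1}+i\kappa_i,\qquad\partial\omega_i=\theta^{i-1}\kappa_1,\label{gm1}\\
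\Delta_2\kappa_4=6x^3\kappa_3-7x^2\kappa_2+x\kappa_1,\label{gm2}\\
\begin{aligned}
64L_4\omega={}&v\,(64+80x+100x^2+125x^3-625x^4)\kappa_4\\
&+z\big((80+300x+750x^2)\kappa_3+(240+1275x)\kappa_2+1155\kappa_1\big).
\end{aligned}\label{gm3}
\end{gather}
\end{proposition}

\begin{proof}
When $y$ moves, a relative cycle changes by the tube swept out by its boundary. Since $\omega=\pm\, d\log y\wedge\eta$, the class $\kappa_1$ is the image of $\pm\eta$ in $K$. Thus $\kappa_i$ is homogeneous of degree $-i$, and Euler's relation is the first identity in \eqref{gm1}. The other two follow from the definitions.

By \eqref{gm1} we have $(4\theta+1)(4\theta+2)(4\theta+3)\kappa_1=x^3\kappa_4$, and
\begin{equation}\label{mij}
\begin{gathered}
4\theta\kappa_1=x\kappa_2-\kappa_1,\qquad16\theta^2\kappa_1=x^2\kappa_3-3x\kappa_2+\kappa_1,\\
64\theta^3\kappa_1=x^3\kappa_4-6x^2\kappa_3+7x\kappa_2-\kappa_1 .
\end{gathered}
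\end{equation}
The equation $L_3(x\kappa_1)=0$ therefore reads $4v\kappa_4=x\theta^3\kappa_1$, which is \eqref{gm2}. Applying the prime to it gives $v\kappa_5=\theta^4\kappa_1$.

Write $[j]=5\theta+j$, and set
\[
\rho=v\big(\kappa_4+[5]\kappa_3+[5][4]\kappa_2+[5][4][3]\kappa_1-5[4][3][2]\,x\kappa_1\big).
\]
We have $\partial\circ v=v(\partial-1)$, and \eqref{gm1} gives
\[
(\partial-1)\kappa_i=\kappa_{i+1}-[i+1]\kappa_i,\qquad(\partial-1)(x\kappa_1)=\big(y[1]-\tfrac15[5]\big)\kappa_1 .
\]
The sum for $\partial\rho$ telescopes:
\[
\partial\rho=v\kappa_5-5z[4][3][2][1]\kappa_1=L_4\kappa_1=\partial L_4\omega .
\]
Both $\rho$ and $L_4\omega$ lie in $K$, so they are equal by \eqref{noinv}. Expanding $\rho$ with $4[j]\kappa_i=5x\kappa_{i+1}+(4j-5i)\kappa_i$ gives \eqref{gm3}.
\end{proof}

\begin{proposition}\label{gram}
After rescaling the two intersection forms by constants,
\begin{gather*}
\langle\omega_2,\omega_3\rangle=-\langle\omega_1,\omega_4\rangle=\frac5{\Delta_1},\quad
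\langle\omega_2,\omega_4\rangle=\frac{5^6z}{\Delta_1^2},\quad
\langle\omega_3,\omega_4\rangle=-\frac{2\cdot5^5z}{\Delta_1^2},\\
Q(\kappa_2,\kappa_2)=-Q(\kappa_1,\kappa_3)=\frac1{\Delta_2},\quad
Q(\kappa_2,\kappa_3)=\frac{2x^3}{\Delta_2^2},\quad
Q(\kappa_3,\kappa_3)=\frac{x^2}{\Delta_2^2}+\frac{4x^6}{\Delta_2^3},
\end{gather*}
and the other pairs have product zero. At every point of $S_{\rm mov}$, the classes $\omega_1,\dots,\omega_4$, $\kappa_1,\kappa_2,\kappa_3$ form a basis of $\VV$ adapted to $F$ and $W$.
\end{proposition}

\begin{proof}
The vanishing follows from $\omega_i\in F^{4-i}$ and $\kappa_i\in F^{3-i}$. Put $\gamma=\langle\omega_2,\omega_3\rangle$. Differentiating the vanishing products gives
\[
\langle\omega_1,\omega_4\rangle=-\gamma,\quad\langle\omega_2,\omega_4\rangle=\theta\gamma,\quad\langle\omega_1,\omega_5\rangle=-2\theta\gamma,\quad\langle\omega_3,\omega_4\rangle=\theta^2\gamma-\langle\omega_2,\omega_5\rangle .
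\]
Modulo $K$ we have $\Delta_1\omega_5=z(6250\omega_4+4375\omega_3+1250\omega_2+120\omega_1)$. The third relation then says that $\Delta_1\gamma$ is constant, and the others give the first line.

Similarly, for $q=Q(\kappa_2,\kappa_2)$ we find
\begin{gather*}
Q(\kappa_1,\kappa_3)=-q,\qquad Q(\kappa_2,\kappa_3)=\tfrac12q',\qquad Q(\kappa_1,\kappa_4)=-\tfrac32q',\\
Q(\kappa_3,\kappa_3)=\tfrac12q''-Q(\kappa_2,\kappa_4).
\end{gather*}
Now \eqref{gm2} gives $(\Delta_2q)'=0$. As $\Delta_2q$ has degree zero, it is constant, and the second line follows.

Neither constant vanishes: $L_4$ and $L_3$ are irreducible, so our classes generically span $H$ and $K$. Both Gram matrices are then invertible on all of $S_{\rm mov}$.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\subsection{Proof of Theorem~\ref{moduli}}

\begin{proof}[Proof of (i)]
The stack $\mathcal T$ is smooth, and by Proposition~\ref{coframe} it has a global coframe. So the finite stabilizer of a point acts trivially on the tangent space, and hence on a local chart. It follows that $\mathcal T\to\T$ is \'etale, that $\T$ is a smooth algebraic space, and that $\A$ descends to $\T$.

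We show that $\T$ is a scheme on which $\mathcal O_\T$ is ample, which means that it is quasi-affine. Call a line bundle on a stack ample if a power descends to an ample bundle on the coarse space. Let $\mathcal M$ be the stack of polarized Calabi-Yau $n$-folds with the given Hilbert polynomial. By Viehweg \cite[Theorem 1.13]{Vie}, its coarse space is quasi-projective and the Hodge bundle $\lambda$, with fibre $H^0(K_X)$, is ample. This bundle does not detect the motion of $V$, so we need a second one.

Since $H^1(K_X)=0$, there are exact residue sequences
\begin{equation}\label{res}
0\to H^0(K_X)\to H^0(K_X(V_j))\to H^0(K_{V_j})\to0 .
\end{equation}
In particular, $d_j=h^0(\mathcal O(V_j))$ is constant on $S$. Let $\mathcal N$ be the reduced stack of tuples $(X,\mathcal L_1,\dots,\mathcal L_r)$, where $X\in\mathcal M$ and $\mathcal L_j\in{\rm Pic}(X)$ has the Hilbert polynomial of $\mathcal O(V_j)$ and satisfies $h^0(\mathcal L_j)=d_j$. The map $\mathcal N\to\mathcal M$ is separated and of finite type. It is quasi-finite because $H^1(\mathcal O_X)=0$. So $\lambda$ is ample on $\mathcal N$.

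Let $\mathcal D\to\mathcal N$ parametrize divisors $D_j\in|\mathcal L_j|$. This map is smooth and proper, with fibres $\prod\mathbb P^{d_j-1}$. The spaces $H^0(K_X(D_j))$ form a vector bundle $\mathcal E_j$ on $\mathcal D$. On a fibre, $\mathcal E_j$ is the pullback of $\mathcal O(1)^{\oplus d_j}$ from the $j$-th factor. Hence $\bigotimes_j\det\mathcal E_j$ is relatively ample, and
\[
\Lambda=\lambda^{m}\otimes\bigotimes_j\det\mathcal E_j
\]
is ample on $\mathcal D$ for large $m$.

The map $S\to\mathcal D$ is separated, and it is quasi-finite because the Kodaira-Spencer map is injective. The map $\mathcal T\to S$ is affine. Thus $\T$ is quasi-affine over the coarse space of $\mathcal D$. So it is a scheme, and $\Lambda$ is ample on $\mathcal T$. On the other hand, \eqref{res} and \eqref{grV} give
\[
\Lambda|_S\cong(F^n)^{m+r}\otimes\det\Gr_F^{n-1}\Gr^W_{n-1}\VV ,
\]
and a frame trivializes both factors. Hence $\mathcal O_\T$ is ample.
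\end{proof}

\begin{proof}[Proof of (ii)]
The classes $\theta\omega$ and $\partial\omega$ form a basis of $F^2/F^3$. By the identification of this space with $H^1(T_X(-\log V))$ in the proof of Proposition~\ref{KS}, the family is complete. Given a frame, write
\begin{equation}\label{coords}
\omega_i=\sum_{j\le i}p_{ij}\alpha_j+\sum_{j<i}e_{ij}\beta_j\quad(i\le4),\qquad\kappa_i=\sum_{j\le i}k_{ij}\beta_j\quad(i\le3).
\end{equation}
By Proposition~\ref{gram}, such coefficients come from a frame if and only if
\begin{gather*}
p_{22}p_{33}=-p_{11}p_{44}=\frac5{\Delta_1},\qquad p_{21}p_{44}+p_{22}p_{43}=\frac{5^6z}{\Delta_1^2},\\
p_{31}p_{44}+p_{32}p_{43}-p_{33}p_{42}=-\frac{2\cdot5^5z}{\Delta_1^2},\\
k_{22}^2=k_{11}k_{33}=\frac1{\Delta_2},\quad k_{22}k_{32}-k_{21}k_{33}=\frac{2x^3}{\Delta_2^2},\quad k_{32}^2-2k_{31}k_{33}=\frac{x^2}{\Delta_2^2}+\frac{4x^6}{\Delta_2^3}.
\end{gather*}
The diagonal entries are therefore invertible. The equation $k_{22}^2=1/\Delta_2$ gives the stated expression for $z$. The remaining equations determine, in turn, $p_{33},p_{44},p_{43},p_{42}$ and $k_{33},k_{32},k_{31}$ as regular functions of $y,\mathbf p,\mathbf k$. There is no condition on $\mathbf e$.
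\end{proof}

\subsection{Proof of Theorem~\ref{fields}}

\begin{proof}[Proof of (i)]
The conditions on $\R_a$ say that its image under the isomorphism of Proposition~\ref{coframe} is $(0,\varepsilon_a)$. This gives existence, uniqueness, regularity and independence, and $\dim E^{n-1}=\dim S$. Since $\nabla$ is flat,
\begin{equation}\label{flat}
\A([\R_a,\R_b])=\R_a\big(\A(\R_b)\big)-\R_b\big(\A(\R_a)\big)+[\A(\R_a),\A(\R_b)].
\end{equation}
The last term has degree $-2$. The first two terms have degree $-1$, and they kill $\varepsilon_1$ because $\A(\R_a)\varepsilon_1$ and $\A(\R_b)\varepsilon_1$ are constant. By Proposition~\ref{coframe}, $[\R_a,\R_b]=0$.
\end{proof}

The part of degree $-2$ in \eqref{flat} shows that the matrices $\A(\R_a)$ also commute.

\begin{proof}[Proof of (ii)]
By (i), the fields $\theta$ and $\partial$ have unique lifts $\hat\theta$ and $\hat\partial$ to $\T_{\rm mov}$ on which $\A$ takes values in $\g^{-1}$. An element of $\g^{-1}$ kills $\alpha_4$ and $\beta_3$, and otherwise has the form
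\[
\alpha_j\mapsto a_j\alpha_{j+1}+b_j\beta_j,\qquad\beta_j\mapsto c\beta_{j+1},\qquad a_3=-a_1 .
\]
Extend the notation \eqref{coords} to $\kappa_4$ and $\omega_5$, whose coefficients are given by \eqref{gm2} and \eqref{gm3}. Write $\theta^{i-1}\kappa_1=\sum_jm_{ij}\beta_j$, with coefficients given by \eqref{mij}. Terms containing an index $0$ are omitted below. Put
\[
r_{ij}=e_{i+1,j}-\tfrac x4\ell e_{i,j-1},\qquad\tilde r_{ij}=m_{ij}-\mu\ell e_{i,j-1}.
\]
Differentiate \eqref{coords} using \eqref{gm1}. The coefficients of $\alpha_{j+1}$ and $\beta_j$ in the derivative of $\omega_j$, and that of $\beta_2$ in the derivative of $\kappa_1$, give
\begin{equation}\label{abc}
(a_j,b_j,c)=\Big(\frac{p_{j+1,j+1}}{p_{jj}},\frac{r_{jj}}{p_{jj}},\frac{x\ell}4\Big)\ \text{for }\hat\theta,\qquad
(a_j,b_j,c)=\Big(0,\frac{\tilde r_{jj}}{p_{jj}},\mu\ell\Big)\ \text{for }\hat\partial .
\end{equation}
The other coefficients give the derivatives of the coordinates:
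\begin{equation}\label{lift1}
\left\{\begin{aligned}
\hat\theta y&=0,&\hat\theta k_{ij}&=\tfrac x4(k_{i+1,j}-\ell k_{i,j-1})-\tfrac i4k_{ij},\\
\hat\theta p_{ij}&=p_{i+1,j}-\frac{p_{jj}\,p_{i,j-1}}{p_{j-1,j-1}},\quad&\hat\theta e_{ij}&=r_{ij}-\frac{p_{ij}}{p_{jj}}r_{jj},
\end{aligned}\right.
\end{equation}
\begin{equation}\label{lift2}
\left\{\begin{aligned}
\hat\partial y&=y,\qquad&\hat\partial k_{ij}&=\mu(k_{i+1,j}-\ell k_{i,j-1})+\tfrac i4k_{ij},\\
\hat\partial p_{ij}&=0,&\hat\partial e_{ij}&=\tilde r_{ij}-\frac{p_{ij}}{p_{jj}}\tilde r_{jj}.
\end{aligned}\right.
\end{equation}
By \eqref{abc}, $p_{11}\nabla_{\hat\theta}\alpha_1=p_{22}\alpha_2+e_{21}\beta_1$ and $p_{11}\nabla_{\hat\partial}\alpha_1=k_{11}\beta_1$. Hence
\begin{equation}\label{R12}
\R_1=\frac{p_{11}}{p_{22}}\Big(\hat\theta-\frac{e_{21}}{k_{11}}\hat\partial\Big),\qquad\R_2=\frac{p_{11}}{k_{11}}\hat\partial .
\end{equation}
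Take these combinations of \eqref{abc}, using $p_{22}p_{33}=5/\Delta_1$, $\tilde r_{22}=\nu k_{22}$ and $\tilde r_{33}=x^2\ell^2k_{11}/16-\mu\ell e_{32}$. This gives the table and the values of $\mathsf Y$, $\F_{ij}$ and $\mathsf B_1$. Finally, applying the commuting matrices $\A(\R_1)$ and $\A(\R_2)$ to $\alpha_2$ in both orders gives $\mathsf Y\mathsf B_2+\F_{11}\F_{22}=\F_{12}^2$.
\end{proof}

\begin{remark}\label{node}
For any family of pairs, the existence of all the $\R_a$ forces $T_sS\to F^{n-1}/F^n$ to be surjective. In \eqref{pair}, a fibre with $\Delta_2=0$ is a K3 surface with one node. The equisingular deformations of this pair form the curve $\Delta_2=0$, while $F^2/F^3$ still has dimension two. So Theorem~\ref{fields} does not extend to arbitrary singular divisors.
\end{remark}

\section{Relationship with Periods}\label{periods}

\subsection{Flat Coordinates}

Let $N=\exp\g^{<0}$. Choose a point of a leaf, and let $(\delta_i)$ be the flat basis of $H_n(X,Y;\mathbb C)$ dual to the frame at that point. The period matrix $\mathsf P=[\int_{\delta_i}\alpha_j]$ satisfies $d\mathsf P=\mathsf P\A$, so along the leaf it stays in $N$. For indices $a,b$ of level $n-1$ and $c$ of level $n-2$, put $\tau_a=\int_{\delta_a}\alpha_1$ and $\Pi_c=\int_{\delta_c}\alpha_1$. Then $\R_b\tau_a=\int_{\delta_a}\alpha_b$ is $1$ for $a=b$ and $0$ otherwise. So on the leaf
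\[
\R_a=\frac{\partial}{\partial\tau_a},\qquad\nabla_{\R_a}\alpha_b=\sum_c\frac{\partial^2\Pi_c}{\partial\tau_a\partial\tau_b}\,\alpha_c .
\]
Each leaf thus carries flat coordinates and potentials of the kind used in \cite{LMW,AHJ}. On $\T_{\rm mov}$, the matrix $(\F_{ij})$ is the Hessian of the relative period over the cycle dual to $\beta_2$.

\subsection{Monodromy and Closures of Leaves}

Let $\m\subset{\rm End}(\VV_s)$ be the Lie algebra of the Zariski closure of the monodromy group. It is unchanged when $S$ is replaced by a connected variety \'etale over it. So is the dimension of the Zariski closure of a leaf, which can be computed from any germ. We may therefore assume that $S$ is a variety.

\begin{proposition}\label{closure}
The Zariski closure of the leaf through $(s,\alpha)$ has codimension $\dim\g/(\alpha^{-1}\m\alpha+\g^{<0})$ in $\T$.
\end{proposition}

\begin{proof}
Since $\mathsf G\cap N=1$ and $\g=\g^{\ge0}\oplus\g^{<0}$, the map $\T\to\mathcal P/N$ is an open immersion. The bundle $\mathcal P/N\to S$ is flat, and a vector $\xi$ tangent to $\T$ is horizontal exactly when $\A(\xi)\in\g^{<0}$. So our leaf is open in a horizontal leaf $\mathcal L$ of $\mathcal P/N$, and the two have the same Zariski closure $Z$ there.

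The leaf $\mathcal L$ meets each fibre in a monodromy orbit. Hence each fibre of $Z$ contains an orbit of the Zariski closure $M$ of the monodromy group. These orbits have dimension $d=\dim(\alpha^{-1}\m\alpha+\g^{<0})/\g^{<0}$. Conversely, $\nabla$ has regular singularities, so the flat $M$-subtorsor of $\mathcal P$ through $\alpha$ is algebraic \cite{Del70}. Its image in $\mathcal P/N$ is constructible, has dimension $\dim S+d$ and contains $\mathcal L$. Thus $\dim Z=\dim S+d$.
\end{proof}

We will use Andr\'e's theorem \cite[Theorem 1]{And}: at a very general point of an admissible variation, the connected algebraic monodromy group is normal in the Mumford-Tate group. In particular, at such a point $\m$ is a mixed Hodge substructure of ${\rm End}(\VV_s)$.

\begin{proof}[Proof of Theorem~\ref{dense}]
Take $s$ very general and identify $E$ with $\VV_s$ by a split frame. Then $\g$ is a mixed Hodge structure with graded pieces $\Hom(H,K)$ in weight $-1$ and $\mathfrak{sp}(H)\oplus\bigoplus\mathfrak{so}(K_j)$ in weight $0$. We show that both sides of the theorem are equivalent to $\m=\g$.

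\emph{Step 1: all leaves are dense if and only if $\m=\g$.} If $\m=\g$, apply Proposition~\ref{closure}. Conversely, density of the leaf through the split frame gives $\m+\g^{<0}=\g$. Since $\m$ is graded, it contains $\g^{\ge0}=F^0\g$. So $\g/\m$ is a mixed Hodge structure with $F^0=0$ and weights at least $-1$. By Hodge symmetry it is zero.

\emph{Step 2: $\m=\g$ implies (a), (b), (c).} Only (c) needs proof. Let $\mathbb A$ be the space of rational classes $\delta$ with $\int_\delta\omega\equiv0$. It is stable under monodromy, and it kills $F^2$ by Proposition~\ref{KS}. As $H=F^2H\oplus\overline{F^2H}$, we get
\begin{equation}\label{AH}
\mathbb A\cap H^\vee=0 .
\end{equation}
For $\delta\in\mathbb A$ and rational $\varphi\in\Hom(H,K)\subset\m$, the class $\delta\circ\varphi$ lies in $\mathbb A\cap H^\vee$, so it vanishes. Therefore $\delta$ kills $K$, and $\delta=0$ by \eqref{AH}.

\emph{Step 3: (a), (b), (c) imply $\m=\g$.} Let $\m_1\subset\m$ be the ideal acting trivially on $K$. It is a mixed Hodge substructure. By (a) and strictness, the nonzero element $u\mapsto\langle\omega,u\rangle\omega$ of $F^3\mathfrak{sp}(H)$ lifts to $F^3\m$. The lift sends $K=F^0K$ into $F^3K=0$, so it lies in $\m_1$. Since $\mathfrak{sp}(H)$ is simple, $\m_1\to\mathfrak{sp}(H)$ is surjective.

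The subspace $\VV_0=\m_1\VV$ is a rational local subsystem, and it is a mixed Hodge substructure at very general points. It surjects onto $H$, so $\VV/\VV_0$ is a quotient of $K$ and has $F^3=0$. Hence $\omega\in\VV_0$ at very general points, and by continuity at all points. Condition (c) now gives $\VV_0=\VV$.

By Levi's theorem, lift $\mathfrak{sp}(H)$ to a subalgebra of $\m_1$. Under it, $\VV=\tilde H\oplus K$ with $\tilde H\cong H$. The kernel of $\m_1\to\mathfrak{sp}(H)$ is a submodule of $\Hom(H,K)$, so it equals $\Hom(H,K_0)$ for some subspace $K_0\subset K$. Then $\VV_0=\tilde H\oplus K_0$, which forces $K_0=K$. By (b), $\m/\m_1=\bigoplus\mathfrak{so}(K_j)$. Hence $\m=\g$.
\end{proof}

\begin{corollary}\label{cor}
Every leaf is Zariski dense in the following cases.
\begin{enumerate}
\item[(i)] $\T=\T_{\rm mov}$.
\item[(ii)] $S$ is the moduli component of a pair $(X,V)$, where $V$ is smooth and very ample and the deformations of the threefold $X$ have Zariski dense monodromy in ${\rm Sp}(H^3(X))$. Here $K$ is taken as a single summand.
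\end{enumerate}
\end{corollary}

\begin{proof}
If $K$ is a single summand of rank at least three, then (b) implies (c). Indeed, \eqref{AH} holds in any complete family, so $\mathbb A$ embeds in $K^\vee$ as an invariant space of Hodge classes. The polarization is definite on it, so its monodromy is finite. But ${\rm SO}(K)$ fixes no nonzero vector.

In case (i), conditions (a) and (b) were recalled in Section~\ref{K3}. In case (ii), $H^1(\mathcal O(V))=0$, so $S$ dominates the moduli of $X$. Also $H^3(V)=0$, and (a) follows. The space $K$ is the vanishing cohomology of $V$, with $h^{2,0}=\dim|V|\ge4$. Its monodromy over $|V|$ is absolutely irreducible, and it is either finite or Zariski dense in ${\rm O}(K)$ \cite[\S4.4]{Del80}. If it were finite, the intersection form would be definite. This is impossible, since vanishing cycles have square $-2$ and $K^{2,0}\ne0$.
\end{proof}

For hyperplane sections, Schnell's theorem on the tube mapping \cite{Schn} is a closely related statement about the extension of $H$ by $K$.

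\begin{remark}\label{quot}
The proofs of Theorems~\ref{fields}(i) and~\ref{dense} use only Proposition~\ref{KS} and general properties of admissible variations. They apply unchanged to the quotient of $H^3(X,Y)$ by a subvariation of $K$ of type $(1,1)$, with $\delta$ in (c) taken in the dual of that quotient.
\end{remark}

\section{Further Extensions}\label{further}

\subsection{Branes at Points of Complex Multiplication}

The values $w$ in Theorem~\ref{CM} are CM points of the modular curve of $\Gamma_0(2)^+$, which parametrizes mirror quartics (see \cite{DHNT}). The use of special fibres and Noether-Lefschetz loci to produce cycles goes back to Schoen \cite{Scho} and Voisin \cite{Voi}, and the idea of separating cycles by their ramification to Clemens \cite{Cle}. Inhomogeneous terms for lines and conics on the mirror quintic were computed in \cite{Wal12}.

\begin{proof}[Proof of Theorem~\ref{CM}]
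\emph{The inhomogeneous term.} Where $y\ne1,\frac15$, the functions $z$ and $w=z/(yx^4)$ are local coordinates on $S_{\rm mov}$. Let $\Theta=z\partial_z$ and $\vartheta=w\partial_w$ in these coordinates. The section $\kappa=x\kappa_1$ satisfies $\Theta\kappa=0$ and $L_3\kappa=0$. Since $\partial=\frac{5y-1}x\vartheta$,
\[
\vartheta\omega=-h\kappa,\qquad h=\frac1{1-5y}.
\]
The function $h$ is algebraic in $t=z/w=yx^4$, so $\Theta=-\vartheta$ on $h$ and its derivatives. By Lagrange inversion, one branch is $\sum_m\binom{5m}mt^m$. The recursion for these coefficients gives
\[
4\Theta(4\Theta-1)(4\Theta-2)(4\Theta-3)h=5t(5\Theta+1)(5\Theta+2)(5\Theta+3)(5\Theta+4)h .
\]
Write $L_4(\Theta)$ for $L_4$ with $\theta$ replaced by $\Theta$. Then $L_4(\Theta)h=-L_3g$, where
\[
g=\Theta h=\frac{5y(1-y)}{(1-5y)^3},\qquad\Theta g=\frac{1+8y-5y^2}{(1-5y)^2}\,g .
\]
Hence $\vartheta L_4(\Theta)\omega=(L_3g)\kappa$. We have $L_3=(1-256w)\vartheta^3-384w\vartheta^2-176w\vartheta-24w$, and differentiation shows that $gL_3\kappa+(L_3g)\kappa=\vartheta\mathcal B$ for
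\[
\mathcal B=(1-256w)\big(g\,\vartheta^2\kappa-(\vartheta g)\vartheta\kappa+(\vartheta^2g)\kappa\big)-128w\big(g\,\vartheta\kappa+(\vartheta g)\kappa\big)-48wg\kappa .
\]
By \eqref{noinv}, we conclude that $L_4(\Theta)\omega=\mathcal B$.

Now fix $w$ as in the theorem. Along the curve $z=wyx^4$ the surface $V$ is constant. Choose on it a nonzero divisor class orthogonal to the image of $H^2(X)$. A multiple of this class is homologous to zero in $X$, and it is the difference of two smooth irreducible very ample curves. Let $\Gamma$ be a chain bounding that difference. The numbers $\pi_j=\int_\Gamma\vartheta^j\kappa$ are constant along the curve, and $\pi_0=0$ because the class is algebraic. Also $\pi_1\ne0$, since a nonzero rational functional on $K$ cannot kill $F^1K$. Integrating $\mathcal B$ over $\Gamma$ gives $L_4(\Theta)\int_\Gamma\omega=a_w\Theta g-b_wg$, with
\begin{equation}\label{ab}
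a_w=(1-256w)\pi_1,\qquad b_w=128w\pi_1-(1-256w)\pi_2 .
\end{equation}
This is \eqref{fw}.

\emph{The vector field.} Consider any two homologous irreducible curves with inhomogeneous term $f$, over a curve \'etale over the $z$-line, and write $\theta=z\,d/dz$. Let $\alpha_0\in W_2$ have period $1$ on $\Gamma$, so that $L_4\omega=f\alpha_0$. Let $\sigma:H\to\VV$ be the splitting that sends the class $\bar\omega_i\in H$ to $\omega_i=\theta^{i-1}\omega$, for $i\le4$. A frame is a frame $\bar\alpha$ of $H$, with coordinates $z,\mathbf p$, together with two numbers $s_7,s_8$:
\[
\alpha_1=\sigma\bar\alpha_1,\quad\alpha_2=\sigma\bar\alpha_2,\quad\alpha_3=\sigma\bar\alpha_3+s_7\alpha_0,\quad\alpha_4=\sigma\bar\alpha_4+s_8\alpha_0 .
\]
On $z,\mathbf p$ the modular field $\R$ is the closed one, $(p_{11}/p_{22})\hat\theta$. The map $\theta\sigma-\sigma\theta$ kills $F^1H$ and sends $\bar\omega_4$ to $f\alpha_0/\Delta_1$. Moreover $\bar\alpha_4\equiv-\frac15\Delta_1p_{11}\bar\omega_4$ modulo $F^1$. Therefore
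\begin{gather*}
\nabla_\R\alpha_2=\mathsf Y\alpha_3-s_7\mathsf Y\alpha_0,\qquad
\nabla_\R\alpha_3=-\alpha_4+(\dot s_7+s_8)\alpha_0,\\
\nabla_\R\alpha_4=\Big(\dot s_8-\frac{p_{11}^2f}{5p_{22}}\Big)\alpha_0 .
\end{gather*}
As $\alpha_0$ has level $1$, this proves \eqref{s78}. For the Deligne conics, $f$ is a nonzero multiple of $\sqrt z$ \cite{MW}, and we recover the system of \cite{Esp22} up to normalization.

\emph{Independence.} Let $f_{w,1},\dots,f_{w,5}$ be the branches of $f_w$ as a function of $z$. Suppose that
\[
c\sqrt z+\sum_{w,i}c_{w,i}f_{w,i}=0,\qquad\text{with all }c_{w,5}=0 .
\]
Over $z\in\mathbb C^*$, the cover $z=wyx^4$ has one ramification point. It is the simple point $y=\frac15$, above $z_w=4^4w/5^5$. The monodromy group is transitive of prime degree and contains a transposition, so it is $S_5$. We can thus continue the relation to $z_w$ so that the branches $i$ and $5$ meet there. Since $a_w\ne0$, the function $f_{w,i}$ grows like $(z-z_w)^{-5/2}$. All other terms of the relation stay bounded, because distinct $w$ give distinct $z_w$. Hence every $c_{w,i}$ vanishes, and so does $c$.

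Let $Y$ be the union of all our curves, over a connected curve \'etale over the $z$-line on which they form a complete family. Divide $H^3(X,Y)$ by the part of $K$ that annihilates the chosen cycles. The new $K$ is a sum of constant lines, one for each cycle, so (a) and (b) hold. Suppose a rational class has zero period. Applying $L_4$ and the linear independence just proved shows that its boundary is zero, and then the class is zero by \eqref{AH}. So (c) holds. By Theorem~\ref{dense} and Remark~\ref{quot}, every leaf is Zariski dense.
\end{proof}

\begin{remark}
The Deligne conics lie in the fibre $y=1$, where $w=\infty$. There $\kappa_4=0$, and by \eqref{gm1} the periods of $\kappa_i$ have the form $c_iz^{-i/4}$. The cycle $C_+-C_-$ changes sign around $z=0$, so only $c_2$ survives. Equation \eqref{gm3} becomes $L_4\int_\Gamma\omega=\frac{15}4c_2\sqrt z$, in agreement with \cite{MW,JS}.
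\end{remark}

\subsection{The Open Coupling}

It is conjectured in \cite[Section 5.2]{Esp22} that the coupling $\int\omega\wedge\partial_\phi\partial_\psi^2\omega$ is related to the inverse of $D_2=\phi(\phi-5\psi)^4-256$. Read literally, this coupling vanishes. The expected pole does occur in the pairing on $W_2$, which is the one that constrains the frames.

\begin{proposition}
Every flat bilinear form on $H^3(X,V)$ over $S_{\rm mov}$ is a multiple of $\langle\,,\rangle$. Moreover,
\[
\langle\omega,\partial_\phi\partial_\psi^2\omega\rangle=0,\qquad Q(\partial_\phi\omega,\partial_\phi\partial^2_\psi\omega)=-\frac{625\,\psi^2}{\phi\,D_2}.
\]
\end{proposition}

\begin{proof}
By Corollary~\ref{cor} and Step 1 in the proof of Theorem~\ref{dense}, a flat form is invariant under $\g$. For every complement $\tilde H$ of $K$, the algebra $\g$ contains $\mathfrak{sp}(\tilde H)$ acting trivially on $K$. So $\tilde H$ is orthogonal to $K$ on both sides. These complements span $\VV$. Hence the form comes from $H$, where it is unique up to a scalar.

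We have $\partial_\phi\omega=\kappa_1/\phi\in K$, which gives the vanishing. Next, $\psi\partial_\psi=-5\theta-\partial$, so \eqref{gm1} gives $\psi\partial_\psi\kappa_i=i\kappa_i-\kappa_{i+1}$. Thus $\partial_\psi^2\kappa_1\equiv\psi^{-2}\kappa_3$ modulo $F^1K$. By Proposition~\ref{gram}, the last coupling equals $-1/(\phi^2\psi^2\Delta_2)$, and $\Delta_2=D_2/(625\psi^4\phi)$.
\end{proof}

\begin{thebibliography}{CdlOGP91}
\small
\bibitem[AHJ+11]{AHJ} M. Alim, M. Hecht, H. Jockers, P. Mayr, A. Mertens and M. Soroush. Flat connections in open string mirror symmetry. arXiv:1110.6522.

\bibitem[AKV22]{AKV} M. Alim, V. Kurylenko and M. Vogrin. The algebra of derivations of quasi-modular forms from mirror symmetry. \emph{Pure Appl. Math. Q.} 18 (2022), 1037--1073.

\bibitem[AMSY16]{AMSY} M. Alim, H. Movasati, E. Scheidegger and S.-T. Yau. Gauss-Manin connection in disguise: Calabi-Yau threefolds. \emph{Commun. Math. Phys.} 344 (2016), 889--914.

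\bibitem[And92]{And} Y. Andr\'e. Mumford-Tate groups of mixed Hodge structures and the theorem of the fixed part. \emph{Compositio Math.} 82 (1992), 1--24.

\bibitem[BH89]{BH} F. Beukers and G. Heckman. Monodromy for the hypergeometric function ${}_nF_{n-1}$. \emph{Invent. Math.} 95 (1989), 325--354.

\bibitem[CdlOGP91]{CdlOGP} P. Candelas, X. de la Ossa, P. Green and L. Parkes. A pair of Calabi-Yau manifolds as an exactly soluble superconformal theory. \emph{Nuclear Phys. B} 359 (1991), 21--74.

\bibitem[Cle83]{Cle} H. Clemens. Homological equivalence, modulo algebraic equivalence, is not finitely generated. \emph{Publ. Math. IH\'ES} 58 (1983), 19--38.

\bibitem[CMV24]{CMV} J. Cao, H. Movasati and R. Villaflor Loyola. Gauss-Manin connection in disguise: quasi Jacobi forms of index zero. \emph{Int. Math. Res. Not.} (2024), 6680--6709.

\bibitem[Del70]{Del70} P. Deligne. \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}. Lecture Notes in Math. 163, Springer, 1970.

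\bibitem[Del80]{Del80} P. Deligne. La conjecture de Weil II. \emph{Publ. Math. IH\'ES} 52 (1980), 137--252.

\bibitem[DHNT15]{DHNT} C. Doran, A. Harder, A. Novoseltsev and A. Thompson. Calabi-Yau threefolds fibred by mirror quartic K3 surfaces. arXiv:1501.04019.

\bibitem[Esp22]{Esp22} F. Espreafico. Gauss-Manin connection in disguise: open Gromov-Witten invariants. arXiv:2205.08302.

\bibitem[Esp26]{Esp26} F. Espreafico. Gauss-Manin connection in disguise: holomorphic anomaly equations and higher genus real Gromov-Witten invariants. arXiv:2610.14189.

\bibitem[Fon18]{Fon} T. J. Fonseca. Higher Ramanujan equations and periods of abelian varieties. arXiv:1807.11044.

\bibitem[JS09]{JS} H. Jockers and M. Soroush. Effective superpotentials for compact D5-brane Calabi-Yau geometries. \emph{Commun. Math. Phys.} 290 (2009), 249--290.

\bibitem[Kat72]{Kat} N. Katz. Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration). \emph{Invent. Math.} 18 (1972), 1--118.

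\bibitem[LMW02]{LMW} W. Lerche, P. Mayr and N. Warner. $N=1$ special geometry, mixed Hodge variations and toric geometry. arXiv:hep-th/0208039.

\bibitem[LRW17]{LRW} K. Liu, S. Rao and X. Wan. Geometry of logarithmic forms and deformations of complex structures. arXiv:1708.00097.

\bibitem[MN16]{MN} H. Movasati and Y. Nikdelan. Gauss-Manin connection in disguise: Dwork family. arXiv:1603.09411.

\bibitem[Mov10]{Mov11} H. Movasati. Eisenstein type series for Calabi-Yau varieties. arXiv:1007.4181.

\bibitem[Mov15]{Mov15} H. Movasati. Modular-type functions attached to mirror quintic Calabi-Yau varieties. \emph{Math. Z.} 281 (2015), 907--929.

\bibitem[Mov22]{Mov22} H. Movasati. \emph{Modular and Automorphic Forms \& Beyond}. Monographs in Number Theory 9, World Scientific.

\bibitem[MW09]{MW} D. Morrison and J. Walcher. D-branes and normal functions. \emph{Adv. Theor. Math. Phys.} 13 (2009), 553--598.

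\bibitem[PS08]{PS} C. Peters and J. Steenbrink. \emph{Mixed Hodge Structures}. Springer, 2008.

\bibitem[PSW08]{PSW} R. Pandharipande, J. Solomon and J. Walcher. Disk enumeration on the quintic 3-fold. \emph{J. Amer. Math. Soc.} 21 (2008), 1169--1209.

\bibitem[Sch86]{Scho} C. Schoen. Complex multiplication cycles on elliptic modular threefolds. \emph{Duke Math. J.} 53 (1986), 771--794.

\bibitem[Sch11]{Schn} C. Schnell. Primitive cohomology and the tube mapping. \emph{Math. Z.} 268 (2011), 1069--1089.

\bibitem[Vie95]{Vie} E. Viehweg. \emph{Quasi-projective Moduli for Polarized Manifolds}. Springer, 1995.

\bibitem[Voi00]{Voi} C. Voisin. The Griffiths group of a general Calabi-Yau threefold is not finitely generated. \emph{Duke Math. J.} 102 (2000), 151--186.

\bibitem[Wal07]{Wal07} J. Walcher. Opening mirror symmetry on the quintic. \emph{Commun. Math. Phys.} 276 (2007), 671--689.

\bibitem[Wal12]{Wal12} J. Walcher. On the arithmetic of D-brane superpotentials. Lines and conics on the mirror quintic. \emph{Commun. Number Theory Phys.} 6 (2012), 279--337.
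\end{thebibliography}

\end{document}
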